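# The sharp lower bound for the scalar curvature of four-dimensional steady soliton singularity models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Chow, Ma and Zhang proved that the scalar curvature of a four-dimensional non-Ricci-flat steady soliton singularity model decays at most quadratically, and conjectured an inverse linear lower bound. We prove the inverse linear bound for this class, with no assumption on the sign of the curvature. The rate is optimal for every soliton in the class. In all dimensions we prove the same bound for noncollapsed steady solitons with bounded curvature whose potential is bounded below. We also strengthen their estimate for ancient flows, under a hypothesis that is necessary and sufficient.

## 1. Introduction

In this paper a *soliton* is a complete, connected, non-Ricci-flat steady gradient Ricci soliton $(M^n,g,f)$ with bounded curvature, normalized by
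$$\mathrm{Ric}=\nabla^2f,\qquad R+|\nabla f|^2=1 .$$
Then $0<R\le1$. Let $\phi_\sigma$ be the flow of $\nabla f$, so that $g_t=\phi_{-t}^*g$ is a Ricci flow. Fix $o\in M$ and put $r=d_g(o,\cdot)$.

As in [CCMZ], the soliton is *noncollapsed* if its Nash entropy satisfies $\mathcal N_{o,0}(\tau)\ge-Y$ for some $Y$ and all $\tau>0$. The same bound then holds at every base point [MZ, Proposition 4.6]. Four-dimensional steady soliton singularity models are noncollapsed, and they have bounded curvature by [CFSZ].

### Previous results

The main theorem of Chan–Chow–Ma–Zhang [CCMZ] concerns ancient flows with Nash entropy at least $-Y$. Let $(z_t,t)$ be $H_n$-centers of $(o,0)$, and write the conjugate heat kernel based at $(o,0)$ as $(4\pi|t|)^{-n/2}e^{-f_t}$. They assume that, for some large $L$,
$$(1+|t|)R\ge a_0>0\quad\text{on }B_t\big(z_t,L\sqrt{1+|t|}\big)\text{ for all }t<0, \tag{1.1}$$
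and conclude that
$$(1+|t|)R\ge c/(f_t+C_n+Y). \tag{1.2}$$
Their main application is the bound $R\ge c/(1+r^2)$ for noncollapsed four-dimensional solitons. They conjecture an inverse linear bound without curvature sign conditions. To my knowledge, their quadratic bound has remained the best one for this class.

More is known under additional hypotheses.

* If $f$ is bounded below, then $R\ge ce^{-f}$, even without noncollapsing. This is due to Munteanu–Sung–Wang [MSW], after Chow–Lu–Yang [CLY].
* If the soliton is noncollapsed, $\mathrm{Ric}>0$, $|\mathrm{Rm}|\le CR$, and $f$ has a critical point, then $R\ge c/(1+r)$. This is due to Deng–Zhu [DZ], in the form stated in [CCMZ].
* In dimension four, $R$ is comparable to $1/r$ at infinity if the tangent flow at infinity is $\mathbb R\times S^3/\Gamma$ [BCDMZ].
* For nonnegative sectional curvature, Hebbar–Šešum [HS] and Xiao [X] prove finer estimates, and Deng [De] classifies the noncollapsed four-dimensional solitons.

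### New results

**Theorem A.** *Let $(M^4,g,f)$ be a noncollapsed soliton. There is $c>0$ such that*
$$R(x)\ge\frac{c}{1+r(x)}\qquad\text{for all }x\in M .$$
*The rate is exact for every such soliton: there is $C$ with $\min_{\{r\le\ell\}}R\le C/(1+\ell)$ for all $\ell\ge0$.*

The hypotheses are exactly those of the quadratic bound in [CCMZ].

**Theorem B.** *Let $(M^n,g,f)$ be a soliton of any dimension with Nash entropy at least $-Y$. If $f$ is bounded below, then*
$$R\ge\frac{c(n,Y)}{1+f-\inf f}.$$
*In particular, $R\ge c'/(1+r)$ for some $c'>0$.*

For noncollapsed solitons this replaces $e^{-f}$ by $1/f$, and it removes the sign and pinching hypotheses of Deng–Zhu. The Bryant soliton shows that the rate is sharp. The cigar shows that noncollapsing is needed.

**Theorem C.** *Let $(M^n,g_t)_{t\le0}$ be a complete ancient Ricci flow with bounded curvature on compact time intervals. Let $\nu_{x,t;s}$ denote its conjugate heat kernel measures, and set*
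$$a=\inf_{s\le-1}\int_M\min\{1,|s|R(\cdot,s)\}\,d\nu_{o,0;s}.$$
*Then for all $x\in M$ and $t<0$,*
$$R(x,t)\ge\frac{c_n\,a^3}{1+|t|+d_t(x,z_t)^2}. \tag{1.3}$$
*A bound of this form with a positive numerator holds if and only if $a>0$. If the Nash entropy is bounded, then $a>0$ if and only if no tangent flow at infinity is Ricci-flat on its regular part.*

Condition (1.1) implies $a>0$. The estimate (1.3) implies (1.2) by Bamler's Gaussian bound $f_t+C_n+Y\ge1+d_t(\cdot,z_t)^2/(9|t|)$. The estimate (1.3) itself needs no entropy bound, and the tangent flows may be singular.

The conjecture is not settled here for $n\ge5$ when $f$ is unbounded below.

### Method and credit

The main case of Theorem A is that in which the tangent flow at infinity is a quotient of $S^2\times\mathbb R^2$. The level sets of $f$ form an approximate three-dimensional Ricci flow, a viewpoint used in [MW2, CMZ]. Along one central trajectory we show that either a linear mode or a concave quadratic mode dominates. We then carry this information to every point where $R$ might be too small, along a chain of points selected by the heat kernel.

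Such dichotomies go back to Merle–Zaag [MeZ], and to Brendle [Br] for Ricci flow. Bamler–Lai [BL] recently proved one, with much finer asymptotics in the cylindrical region, for ancient flows asymptotic to $\mathbb R^k\times(S^{n-k}/\Gamma)$. We must also treat the twisted quotient $\mathbb R\times(S^2\times\mathbb R)/\mathbb Z_2$, and we need uniform estimates along other trajectories. We therefore give a direct proof, which linearizes curvature quantities and needs no gauge.

## 2. Tools from the literature

We use Bamler's theory [B1, B2, B3]. It applies to complete flows with bounded curvature on compact time intervals by [B4, Appendix A]. On such an ancient flow the following hold for $s<t$.

**(H1)** Each $(x,t)$ has an $H_n$-center $(z,s)$, meaning that $\int d_s(z,\cdot)^2d\nu_{x,t;s}\le H_n(t-s)$.

**(H2)** The function $x\mapsto\int h\,d\nu_{x,t;s}$ is $(2(t-s))^{-1/2}$-Lipschitz if $0\le h\le1$. It is $1$-Lipschitz if $h$ is.

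**(H3)** $R\ge0$, and $\int R\,d\nu_{x,t;s}\le R(x,t)\big/\big(1+\tfrac2n(t-s)R(x,t)\big)$.

Here (H2) follows from $(\partial_t-\Delta)|\nabla h|^2=-2|\nabla^2h|^2$ for solutions of the heat equation. Property (H3) follows from [Ch], the inequality $(\partial_t-\Delta)R\ge\frac2nR^2$, and Jensen's inequality.

A sequence of pointed ancient flows with Nash entropy at least $-Y$ has an $\mathbb F$-convergent subsequence. We use the following facts from [B3, §2] and [B1, §§6, 10].

**(F1)** The regular part $\mathcal R$ of the limit has full measure in each negative time slice. On $\mathcal R$ the metrics and conjugate heat kernels converge smoothly, and the limit kernel is positive. The Nash entropies converge.

**(F2)** If $\mathrm{Ric}\equiv0$ on $\mathcal R$, the limit is static: $\mathcal R=\mathcal R_X\times(-\infty,0)$, with a time-independent metric.

**(F3)** If the limit entropy is constant in $\tau$, the limit is a shrinking soliton. For $n=4$ it is a smooth orbifold with isolated singularities.

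**(F4)** Let $r_{\rm Rm}(x)$ be the supremum of those $\ell$ for which $|\mathrm{Rm}|\le\ell^{-2}$ on $B_0(x,\ell)\times[-\ell^2,0]$. If $\mathcal N_{x,0}(\tau)\ge-\epsilon_n$, then $r_{\rm Rm}(x)\ge\epsilon_n\sqrt\tau$. Also, the entropy bound implies volume noncollapsing at all scales.

We also use the following classical results.

* *Pseudolocality* ([P, Theorem 10.3], [CTY]). In a complete flow with bounded curvature, suppose that at time $t_0$ the ball $B(p,\ell)$ has $|\mathrm{Rm}|\le\ell^{-2}$ and volume at least $(1-\epsilon_n)$ times the Euclidean volume. Then $|\mathrm{Rm}|(p,t)\le(\epsilon_n\ell)^{-2}$ for $0\le t-t_0\le(\epsilon_n\ell)^2$.
* *Distance distortion* ([P, Lemma 8.3]). If $|\mathrm{Rm}|\le\ell^{-2}$ within distance $\ell$ of the endpoints of a minimizing geodesic, then the integral of $\mathrm{Ric}$ along it is at most $C_n/\ell$.
* A soliton has only one end [MW1].
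* A complete three-dimensional shrinker is $\mathbb R^3$ or a finite quotient of $S^3$ or $S^2\times\mathbb R$ (see [CCZ]).

## 3. Proofs of Theorems C and B

**Proof of Theorem C.** Assume $a>0$. Put
$$\ell=d_t(x,z_t)+\sqrt{H_n|t|},\qquad s=t-1-2a^{-2}\ell^2,\qquad h(y)=\int\min\{1,|s|R\}\,d\nu_{y,t;s}.$$
The reproduction formula gives $\int h\,d\nu_{o,0;t}\ge a$. By (H1) and (H2),
$$h(x)\ge a-\ell/\sqrt{2(t-s)}\ge a/2 .$$
By (H3), $|s|R(x,t)\ge h(x)$. Since $a\le1$, this proves (1.3).

The ball $B_s(z_s,\sqrt{2H_n|s|})$ has $\nu_{o,0;s}$-measure at least $1/2$. Hence $a>0$ follows from any positive bound of the form (1.3), and also from (1.1) when $L^2\ge2H_n$.

Suppose the entropy is bounded and $s_i\to-\infty$ defines a tangent flow. By (F1), the integrals defining $a$ converge along $s_i$ to $\int_{\mathcal R_{-1}}\min\{1,R\}\,d\nu$. By self-similarity and the evolution equation of $R$, this vanishes exactly when $\mathrm{Ric}\equiv0$ on $\mathcal R$. If it never vanishes, the integrals have positive lower limit as $s\to-\infty$. Then $R>0$ everywhere by the strong maximum principle, so $a>0$. ∎

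The proof of (1.3) uses only (H1), (H2) and $R(x,t)\ge\int R\,d\nu_{x,t;s}\ge0$. These pass to smooth ancient $\mathbb F$-limits of closed flows. So (1.3) also holds for the singularity models considered in [CCMZ].

**Proof of Theorem B.** Suppose the theorem fails. Then there are solitons $(M_i,g_i,f_i)$ with entropy at least $-Y$ and $\inf f_i=0$, and points $x_i$ with $(1+f_i(x_i))R(x_i)\to0$. Choose $T_i$ with
$$(1+f_i(x_i))/T_i\to0,\qquad T_iR(x_i)\to0 .$$
Pass to a limit of the eternal flows $T_i^{-1}g_{i,T_it}$ based at $(x_i,0)$. By (H3) and (F1), $R\equiv0$ on $\mathcal R$. Hence $\mathrm{Ric}\equiv0$, and (F2) applies.

Consider $F_i(\cdot,t)=T_i^{-1}f_i\circ\phi_{-T_it}\ge0$. With respect to the rescaled flow, whose scalar curvature we denote by $\tilde R$,
$$|\nabla F_i|\le T_i^{-1/2},\qquad(\partial_t-\Delta)F_i=-1,\qquad\partial_tF_i=-1+\tilde R/T_i .$$
The second identity gives $\int F_i\,d\nu_{x_i,0;t}=f_i(x_i)/T_i-t$. Points converging to a point of $\mathcal R$ stay at bounded distance from the $H_n$-centers, by (F1) and (H1). The gradient bound therefore gives $F_i\to-t$ on $\mathcal R$.

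Choose a relatively compact ball $B(p,2\ell)\subset\mathcal R_X$ so small that $B(p,\ell)$ strictly satisfies the hypotheses of pseudolocality. Put $\sigma=(\epsilon_n\ell)^2/2$, and let $(p_i,-\sigma)$ converge to $(p,-\sigma)$. Pseudolocality bounds $\tilde R(p_i,t)$ uniformly for $|t|\le\sigma$. Therefore
$$F_i(p_i,\sigma)=F_i(p_i,-\sigma)-2\sigma+o(1)\to-\sigma<0,$$
a contradiction. ∎

## 4. Four-dimensional solitons: first reductions

From now on $(M^4,g,f)$ is a fixed noncollapsed soliton, and constants may depend on it. Put
$$u=1/R,\qquad\rho=R^{-1/2}.$$

We first recall an argument from [BCDMZ]. Let $T_i\to\infty$, and suppose that $\mathcal N_{x_i,0}(T_i\tau)$ converges to a constant independent of $\tau$. On the flows rescaled by $T_i^{-1}$, consider
$$h_i=T_i^{-1/2}\big(f\circ\phi_{-T_it}+T_it-f(x_i)\big).$$
These functions have heat kernel mean zero. They satisfy $|\nabla h_i|^2=1-\tilde R/T_i$ and $\nabla^2h_i=T_i^{-1/2}\mathrm{Ric}$. So they subconverge on $\mathcal R$ to a function with parallel unit gradient.

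A parallel unit vector field excludes isolated orbifold points, because the local group would fix a nonzero vector. By (F3), the limit is therefore a smooth shrinker $\mathbb R\times N^3$. The rescaled level sets of $f$ converge to the slices $N$. If $N=\mathbb R^3$, the limit entropy is zero, and (F4) gives $r_{\rm Rm}(x_i)\ge c\sqrt{T_i}$.

**Lemma 4.1.** *For every $k\ge0$, $|\nabla^k\mathrm{Rm}|\le C_k\rho^{-2-k}$ on $M$.*

*Proof.* By Shi's estimates it suffices to show $r_{\rm Rm}\ge c\rho$. Suppose $r_{\rm Rm}(x_i)^2R(x_i)\to0$. The entropy is monotone and bounded. By the pigeonhole principle, a subsequence admits $T_i$ with
$$r_{\rm Rm}(x_i)^2\ll T_i\ll1/R(x_i)$$
such that $\mathcal N_{x_i,0}(T_i\,\cdot)$ converges to a constant. Bounded curvature gives $T_i\to\infty$. By (H3) the limit $\mathbb R\times N$ is scalar-flat, so $N=\mathbb R^3$. Then $r_{\rm Rm}(x_i)^2\ge cT_i$, a contradiction. ∎

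**Lemma 4.2.** *There is $p\in M$ with $d_{-\tau}(p,z_{-\tau})\le C\sqrt\tau$ for all large $\tau$, where $z_t$ are $H_4$-centers of $(o,0)$. As $\tau\to\infty$, the manifolds $(M,\tau^{-1}g,\phi_\tau p)$ subconverge to products $\mathbb R\times N$, and one of the following holds:*

1. *$\tau R(\phi_\tau p)\to3/2$, and every such $N$ is a quotient of $S^3$;*
2. *$\tau R(\phi_\tau p)\to1$, and every such $N$ is a quotient of $S^2\times\mathbb R$.*

*Proof.* Apply the discussion above with $x_i=o$. The case $N=\mathbb R^3$ is excluded because $r_{\rm Rm}(o)<\infty$.

In each remaining model, $d_{-\sigma}\le d_{-1}+C$ for $1\le\sigma\le4$. At these times, three quarters of the heat kernel mass lies within distance $C$ of a fixed point. Here $C$ is universal. By smooth convergence and (H1), there are $A$ and $\tau_0$ such that for $\tau\ge\tau_0$,
$$d_{-\tau}(p,z_{-\tau})\le A\sqrt\tau\quad\Longrightarrow\quad d_{-\sigma\tau}(p,z_{-\sigma\tau})\le2A\sqrt\tau\quad(1\le\sigma\le4).$$
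For $\sigma=4$ the conclusion is the hypothesis at $4\tau$. Take $p=z_{-\tau_0}$ and iterate.

The continuous function $\tau R(\phi_\tau p)$ has all its limit points in $\{1,3/2\}$, so it converges. ∎

Since $r(\phi_\tau p)\le r(p)+\tau$, Lemma 4.2 proves the upper bound in Theorem A.

In case 1, the component of the level set of $f$ through $\phi_\tau p$ is compact for large $\tau$, and $R<1/2$ on it. The flow of $\nabla f/|\nabla f|^2$ carries these components to one another, so they sweep out an end on which $f\to\infty$. As $M$ has one end, $f$ is bounded below. Theorem A then follows from Theorem B.

**For the rest of the paper we assume case 2.**

## 5. The level sets as an approximate Ricci flow

On $U=\{R<1/2\}$ we now use $t=-f$ as time, with time vector field $\partial_t=-\nabla f/(1-R)$. The *worldline* $x(t)$ of a point $x$ is the integral curve of $\partial_t$ through $x$. Let $\gamma$ be the induced metric on the level sets in $U$.

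From now on $\nabla,\Delta,d$ refer to $\gamma$, except in $\nabla f$ and where a label $g$ is attached. We write $\Box=\nabla_t-\Delta$, where $\nabla_t$ is the metric-compatible (Uhlenbeck) time derivative.

### Evolution equations

Write $O_*(\rho^{-m})$ for a tensor bounded by $C\rho^{-m}$ whose bound gains a factor $\rho^{-1}$ with each space derivative and $\rho^{-2}$ with each time derivative. In the ambient metric, the soliton identities give
$$\nabla^g_{\nabla f}\mathrm{Rm}=-\Delta_g\mathrm{Rm}+\mathrm{Rm}*\mathrm{Rm},\qquad\mathrm{Rm}(\cdot,\nabla f,\nabla f,\cdot)=g*(\nabla^g)^2\mathrm{Rm}+\mathrm{Rm}*\mathrm{Rm}.$$
The second follows from the first, the Ricci identity for $\nabla f$, and $2\mathrm{Ric}(\nabla f)=-\nabla^gR$. The second fundamental form of a level set is $\mathrm{Ric}/|\nabla f|$. Lemma 4.1 and the Gauss equation now yield
$$\partial_t\gamma=-2\mathrm{Ric}_\gamma+O_*(\rho^{-4}),\qquad S:=R_\gamma=R+O_*(\rho^{-4}),\qquad|\partial_tu|\le C. \tag{5.1}$$

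Let $K=S\gamma-2\mathrm{Ric}_\gamma=O_*(\rho^{-2})$ be the curvature operator of $\gamma$, with eigenvalues $\lambda\ge\mu\ge\nu$. Then $\operatorname{div}K=0$, and Hamilton's equation reads
$$\Box K=K^2+K^\#+O_*(\rho^{-6}). \tag{5.2}$$
Here $K^\#$ has eigenvalues $\mu\nu,\lambda\nu,\lambda\mu$.

We measure the deviation from a cylinder by
$$\delta=\rho^{-1}+\rho^2\sqrt{\mu^2+\nu^2}+\rho^3|\nabla K|,\qquad D(x)=\sup_z\,\delta(z)\,e^{-d(x,z)/\rho(x)}.$$
The supremum is over the component of the level set in $U$ containing $x$. We have $\delta\le C$ and $|\nabla\rho|\le C\delta$ on $U$. The errors in (5.1) and (5.2) have relative size $\rho^{-2}\le\delta^2$.

Where $\rho$ is large and $|\mu|+|\nu|\le\lambda/4$, write
$$K=\lambda(e\otimes e+W),\qquad v=1/\lambda,\qquad\kappa=\operatorname{tr}W=(\mu+\nu)/\lambda .$$
Here $e$ is a unit eigenvector for $\lambda$, defined up to sign, and $W(e)=0$. Note that $v=u(1+O(\delta))$. The quantities $v,e,W$ are smooth functions of $K$, and $K^2+K^\#$ commutes with $K$. The chain rule applied to (5.2) gives
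$$\Box v=-1+O(\delta^2),\qquad u\,\Box e=O(\delta^2),\qquad u\,(\Box W+2\lambda\mathring W)=O(\delta^2), \tag{5.3}$$
where $\mathring W$ is the trace-free part of $W$ on $e^\perp$.

All scale-invariant derivatives of these quantities and error terms are bounded. We can therefore use *interpolation*: if one of them is at most $\epsilon$ in scale-invariant size on a ball of radius comparable to $\rho$, then its $k$-th derivatives at the center are at most $C_{k,\alpha}\epsilon^\alpha$, for every $\alpha<1$.

### Tubes

Fix a small constant $\eta>0$. When $D(x)\ll\eta$, the *tube* of $x$ is the closed level ball about $x$ of radius $L\rho(x)$, where
$$L=\log(\eta/D(x))\le\log\rho(x).$$
On the tube, $\delta\le\eta$. Integrating $|\nabla\rho|\le C\delta$ gives $|\rho/\rho(x)-1|\le C\eta\le1/100$ there. In particular the tube is compact.

By (5.1), the trace of (5.2), and interpolation,
$$\partial_tu=-1+O(D^{1/2}). \tag{5.4}$$
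We always take $D$ small enough that $\partial_tu\in[-1.1,-0.9]$.

If $z$ lies in the tube of $x$ and $d(x,z)\le A\rho(x)$, then $\delta\le C\delta^{1/2}$ and $\rho(z)\le2\rho(x)$ give
$$D(z)\le Ce^{A/2}D(x)^{1/2}. \tag{5.5}$$

Along a worldline with small $D$, put $d=d(x(t),\cdot)$ and $\xi=d/\rho(x(t))$. Where $\xi\ge1$ in the tube, distance distortion and Laplace comparison give $\partial_td\ge-C/\rho$ and $\Delta d\le C/\rho$ in the barrier sense. The error in (5.1) contributes only $O(\rho^{-3}\log\rho)$. With (5.4) we obtain
$$u(x(t))\,\partial_t\xi\ge\xi/3-C_0,\qquad u(x(t))\,\Box\xi\ge\xi/3-C_0 . \tag{5.6}$$

Fix a smooth nondecreasing function $\chi$ that is constant on $[0,1]$ and satisfies $\chi(\xi)=\xi$ for $\xi\ge2$.

**Lemma 5.1.** *There are $\theta,C>0$ with the following property. If $D(x)$ is sufficiently small and $0\le t-t(x)\le\theta u(x)$, then on the level set component of $x(t)$,*
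$$\delta\le CD(x)\,e^{d(x(t),\cdot)/\rho(x)} .$$
*In particular $D(x(t))\le CD(x)$. At the final time $t=t(x)+\theta u(x)$,*
$$\delta e^{-\xi}\le CD(x)e^{-c\xi}. \tag{5.7}$$

*Proof.* Put $\rho_0=\rho(x)$, and flow the tube of $x$ for time $\theta\rho_0^2$. If $\theta$ is small, then on the flowed tube $\rho$ stays comparable to $\rho_0$ and $|\mu|+|\nu|\le\lambda/4$. By distance distortion, the flowed tube contains $\{d\le(L-1)\rho_0\}$.

The function $w=\rho_0^{-2}+|W|^2+\rho_0^6|\nabla K|^2$ is comparable to $\delta^2$. By (5.3) and $\Box\nabla K=K*\nabla K+O_*(\rho^{-7})$, it satisfies $\rho_0^2\Box w\le Cw$. On $\{d\le(L-2)\rho_0\}$, compare $w$ with the supersolution
$$C'D(x)^2\exp\big(C'(t-t(x))\rho_0^{-2}+2\chi(d/\rho_0)\big).$$
For large $C'$ this dominates $w$ initially, by the definition of $D$. It dominates $w$ on the lateral boundary because $D(x)e^L=\eta$ and $w\le C$. The maximum principle gives the claim in this region. Outside the region the claim follows from $\delta\le C$.

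The last two assertions follow from (5.4). ∎

**Lemma 5.2.** *Let $A\ge1$, and let $D(x)$ be sufficiently small depending on $A$. If $d_g(x,z)\le A\rho(x)$, then*
$$|t(z)-t(x)|\le A\rho(x),\qquad d\big(x(t(z)),z\big)\le3A\rho(x).$$

*Proof.* The first bound follows from $|\nabla f|\le1$. Flow the closed level ball of radius $2A\rho(x)$ for times $|t-t(x)|\le2A\rho(x)\ll\rho(x)^2$. In these coordinates
$$g=\gamma_t+dt^2/(1-R)=(1+o(1))(\gamma_{t(x)}+dt^2).$$
A curve of length $A\rho(x)$ starting at $x$ cannot leave this region. ∎

This product description and (F4) also show that the level sets are noncollapsed at scale $\rho$ wherever $D$ is small.

## 6. Linearization along a worldline

Call a point $x$ *$\epsilon$-cylindrical* if $D(x(t))\le\epsilon$ for all $t\le t(x)$. Along its past worldline use the parameter $s=-\log u$. By (5.4), $s\to-\infty$ as $t\to-\infty$. A prime denotes $d/ds$. Put
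$$b=e(v)/\rho,\qquad I=\sqrt{\rho^{-2}+b^2}.$$

**Proposition 6.1.** *There is $C$ such that for every $\zeta>0$ the following hold at each $\epsilon$-cylindrical point $x$, provided $\epsilon\le\epsilon(\zeta)$.*

**(a)** *$C^{-1}D\le I+|\kappa|\le C\delta\le CD$.*

**(b)** *$|I'-I/2|+|\kappa'|\le\zeta D$, and $|\partial_tv+1|\le CD$.*

**(c)** *Suppose $\xi=d(x,z)/\rho(x)\in[10,1/\zeta]$. Then $\delta(z)\le C\xi D(x)$, and for some $y$ with $\xi/2\le|y|\le2\xi$,*
$$\Big|\frac{v(z)-v(x)}{u(x)}-b(x)y+\frac{\kappa(x)}4y^2\Big|\le\zeta D(x).$$

*Proof.* Along a worldline define
$$D^*(s)=\sup_{s_1\le s}e^{-(s-s_1)/10}D(s_1).$$
Take any sequence of $\epsilon_i$-cylindrical points $x_i$ with $\epsilon_i\to0$, and put $D_i=D^*(x_i)\le\epsilon_i$. We pass to subsequences freely.

*Step 1: the limit equations.* Rescale and translate so that $\rho(x_i)=1$ and $t(x_i)=-1$. The functions $\delta$ and $D$ keep their original values. Write $\tau=-t$.

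By (5.4), $u(x_i(t))\to\tau$. For $\tau\ge1$ we have $\limsup D(x_i(t))/D_i\le\tau^{1/10}$. For $0<\tau<1$ this ratio is locally bounded, by iterating Lemma 5.1.

The level-set flows therefore converge to a complete Ricci flow on $(-\infty,0)$ with $\nabla K=0$, $\mu=\nu=0$ and $\lambda=1/\tau$. We pull everything back to its universal cover, which is $S^2\times\mathbb R$ with metric $2\tau g_{S^2}+dy^2$. We arrange that the base point has $y=0$ and that $e\to\partial_y$. Let $P$ be the projection onto $TS^2$.

Under Ricci flow, for a function $h$ and a one-form $\omega$,
$$\Box\nabla h=\nabla\Box h,\qquad\Box\nabla_j\omega_k=\nabla_j\Box\omega_k+2R_{jlkm}\nabla_l\omega_m ,$$
with the convention that $R_{1212}>0$ on a sphere. The corrections caused by (5.1), and the errors in (5.3), are locally $O(D_i^2)$. By interpolation their spatial derivatives are $o(D_i)$. Interior parabolic estimates then give limits
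$$\frac{v+t-c_i}{D_i}\to V,\qquad\frac W{D_i}\to X,\qquad\frac{\nabla e}{D_i}\to G,$$
where $c_i$ is the value of $v+t$ at $x_i$. The convergence includes all spatial derivatives and, by the equations, their first time derivatives. The limits satisfy
$$\Box V=0,\qquad\Box X=-\frac2\tau\mathring X,\qquad\Box G=\frac1\tau\big((\operatorname{tr}G)P-(PGP)^{T}\big),\qquad G(\cdot,e)=0 .$$

Say that a tensor has *order $\alpha$* if it is bounded by $C\tau^\alpha e^{|y|/\sqrt\tau}$ for $\tau\ge1$, and grows at most exponentially in $y$ on compact time intervals. The bound on $D$ shows that $X$, $G$ and $\nabla V$ have orders $1/10$, $-2/5$ and $3/5$ respectively. Interior estimates give $|\partial_tV|\le C\tau^{1/10}$ at the base point for $\tau\ge1$. Hence $V$ has order $11/10$.

*Step 2: Liouville theorems.* A nonnegative subsolution of the heat equation of order $\alpha<0$ vanishes. Indeed, comparison with the heat kernel from time $-T$ bounds it at any fixed point by $CT^\alpha$.

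Next, a solution of the heat equation of order $\alpha$ is a finite sum of terms
$$\tau^{l(l+1)/2}\,\psi_l\,p_m(y,t),\qquad l(l+1)+m\le2\alpha, \tag{6.1}$$
where $\psi_l$ is a spherical harmonic of degree $l$ and $p_m$ is a caloric polynomial of degree $m$ in $y$. To see this, project onto $\psi_l$ and divide by $\tau^{l(l+1)/2}$. The result solves the heat equation on $\mathbb R$. Each $y$-derivative lowers its order by $1/2$, and it vanishes once the order is negative.

The functions $\tau^{-2}|\mathring X|$ and $|G(e,\cdot)|$ are subsolutions of negative order. So is the norm of the trace-free symmetric part of $PGP$. All three vanish.

The antisymmetric part of $PGP$ is $h$ times the area form of the sphere, where $\tau h$ solves the heat equation and has order $3/5$. By (6.1), $h$ is constant on each sphere. Since $de^\flat$ integrates to zero over each sphere, $h=0$.

Applying (6.1) to $\operatorname{tr}X$ and $V$, we find constants $k,c_0,b_0,c_2$ and a first spherical harmonic $\psi_1$ with
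$$X=\tfrac k2P,\qquad G=\tfrac12(\operatorname{tr}G)P,\qquad V=c_0+b_0y+c_2(y^2+2t)+\tau\psi_1 .$$

*Step 3: geometric constraints.* The $e$-component of $\operatorname{div}K=0$ is
$$\operatorname{div}e=e(v)/v+\langle W,\nabla e\rangle .$$
Hence $\operatorname{tr}G=V_y/\tau$. The Ricci identity gives
$$\tfrac12\lambda\kappa=\mathrm{Ric}_\gamma(e,e)=\operatorname{div}(\nabla_ee)-\nabla_je_l\nabla_le_j-e(\operatorname{div}e).$$
Hence $k/2=-V_{yy}$, that is, $c_2=-k/4$.

We claim that $\psi_1=0$. At time $-1$ on $S^2\times[-1,1]$, we have $\nabla e=O(D_i)$ in every $C^m$. Since $H^1(S^2)=0$, there are functions $y_i\to y$ with $dy_i=e^\flat+O(D_i)$ in every $C^m$. To construct them, use Hodge theory on $S^2\times\{0\}$ and then integrate $e^\flat$ along the $y$-lines.

The sphere $\Sigma_i=\{y_i=0\}$ has unit normal $e+O(D_i)$ and second fundamental form $O(D_i)$. By the Gauss equation its scalar curvature is $R_{\Sigma_i}=\lambda+O(D_i^2)$. The Kazdan–Warner identity [KW, BE] states that $\int Z(R_{\Sigma_i})=0$ for every conformal vector field $Z$ on $\Sigma_i$. Thus
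$$\int_{\Sigma_i}\big(R_{\Sigma_i}-\lambda(x_i)\big)\operatorname{div}Z=0 .$$
The conformal fields form the six-dimensional kernel of an elliptic operator, so they converge to those of the round sphere. The divergences of the latter are the first spherical harmonics. Dividing by $D_i$ shows that $V$ is orthogonal to these on $\{y=0\}$. This proves the claim.

We have shown that
$$V=c_0+b_0y-\tfrac k4(y^2+2t),\qquad X=\tfrac k2P,\qquad G=\frac{V_y}{2\tau}P. \tag{6.2}$$
Let $a_1\in[0,1]$ be the limit of $\rho(x_i)^{-1}/D_i$, computed before rescaling. Then, locally uniformly,
$$\frac\delta{D_i}\to\frac{a_1+\sqrt2\,|b_0-ky/2|}{\sqrt\tau}+\frac{|k|}{\sqrt2}. \tag{6.3}$$
By (5.7), points with large $\xi$ contribute arbitrarily little to $D/D_i$. Hence $D(x_i(t))/D_i$ converges locally uniformly in $t$. Its limit is comparable, with absolute constants, to
$$(a_1+|b_0|)\tau^{-1/2}+|k|. \tag{6.4}$$

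*Step 4: $D^*$ is comparable to $D$.* The expression (6.4) is nondecreasing in $t$. Since the sequence was arbitrary, there is an absolute constant $c_1>0$ with the following property. Given $\ell$, if $\epsilon$ is small enough and $D^*(s_1)\le2D(s_1)$ at an $\epsilon$-cylindrical point, then
$$D(s_1+\sigma)\ge c_1D(s_1)\qquad(0\le\sigma\le\ell).$$
Fix $\ell$ with $c_1e^{\ell/10}>2$.

At an $\epsilon$-cylindrical point with parameter $s$, choose $s_1\le s$ with $e^{-(s-s_1)/10}D(s_1)\ge D^*(s)/2$. Then $D^*(s_1)\le2D(s_1)$. If $s_1+\ell\le s$, we would get
$$D^*(s)\ge e^{-(s-s_1-\ell)/10}c_1D(s_1)>D^*(s).$$
So $s-s_1<\ell$, and $D(s)\ge c_1D(s_1)\ge c_1D^*(s)/2$.

*Step 5: conclusion.* By Step 4, in every limit $a_1+|b_0|+|k|$ lies between two positive absolute constants. Along the base worldline,
$$I/D_i\to\sqrt{(a_1^2+b_0^2)/\tau},\qquad b/D_i\to b_0/\sqrt\tau,\qquad\kappa/D_i\to k,\qquad(\partial_tv+1)/D_i\to-k/2 .$$
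The limits for $b$ and $\kappa$ hold with one time derivative. Also $(\rho^{-1})'=\rho^{-1}/2$, so $|I'-I/2|\le|b'-b/2|$.

In (c), lift $z$ to a point of the cover at the same distance from the base point. In the limit its coordinate satisfies $\xi^2-2\pi^2\le y^2\le\xi^2$. Now (a), (b) and (c) follow by contradiction from (6.2)–(6.4). ∎

Fix $\epsilon_0$ so small that (a) and (b) give $(I+|\kappa|)'\le\frac34(I+|\kappa|)$ almost everywhere along $\epsilon_0$-cylindrical worldlines. Integrating this inequality, and then $|\partial_tv+1|\le CD$, we obtain along such a worldline, for $t_0\le t_1$,
$$D(t_1)\le CD(t_0)\Big(\frac{u(t_0)}{u(t_1)}\Big)^{3/4},\qquad\big|v(t_1)+t_1-v(t_0)-t_0\big|\le CD(t_0)u(t_0). \tag{6.5}$$

## 7. The central worldline

Let $q(t)$ be the worldline containing $\phi_\tau p$ for large $\tau$, with $p$ from Lemma 4.2. A bar denotes evaluation at $q(t)$, and now $\xi=d(q(t),\cdot)/\bar\rho$. Lemma 4.2 and the boundedness of $\delta$ give $\bar D\to0$ as $t\to-\infty$. By (5.4), $\bar u/|t|\to1$.

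**Proposition 7.1.** *As $t\to-\infty$, one of the following holds.*

**(I)** *$\bar D\le C\bar u^{-1/2}$ and $|\bar v+t|\le C\bar u^{1/2}$.*

**(II)** *$\bar\kappa\ge c\bar D$ and $\bar b=o(\bar D)$.*

*Proof.* By Proposition 6.1, the ratio $\omega=|\bar\kappa|/(\bar I+|\bar\kappa|)$ satisfies almost everywhere
$$\omega'=-\tfrac12\omega(1-\omega)+o(1).$$
At sufficiently early times it therefore increases backward in time at a definite rate on any fixed compact subinterval of $(0,1)$. Hence $\omega\to0$ or $\omega\to1$.

In both cases we use the barriers $\Phi_m=e^{m\chi(\xi)}$. By (5.6), in the tube of $q(t)$,
$$\bar u\,\Box\Phi_m\ge\bar\rho\,|\nabla\Phi_m|-C_m , \tag{7.1}$$
because the term $\xi/3$ dominates when $\xi$ is large.

*Case $\omega\to0$.* Here $\bar I'/\bar I\to1/2$, so $\bar D=\bar u^{-1/2+o(1)}$. We must remove the $o(1)$.

At early times, $\delta\le\bar u^{-0.48}$ on $\{\xi\le\frac1{100}\log\bar u+1\}$. Put $\beta=e(v)$, which is locally defined up to sign. Then
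$$\Box\beta=\langle\Box e,\nabla v\rangle+\langle e,\Box\nabla v\rangle-2\langle\nabla e,\nabla^2v\rangle .$$
On $\{\xi\le\frac1{100}\log\bar u\}$, equations (5.1), (5.3) and interpolation give
$$\bar\rho\,|\Box\beta|+\bar u\,|\Box\nabla\beta|\le C\bar u^{-0.9},\qquad|\nabla\beta|\le C\bar u^{-0.4}.$$
In particular $\bar u\,\Box|\nabla\beta|\le C\bar u^{-0.9}$ wherever $\nabla\beta\ne0$.

For large $C'$, the function $C'\bar u^{-0.9}+\bar u^{-1}\Phi_{100}$ is a strict supersolution of this inequality, by (5.4) and (7.1). It is at least $1$ on the lateral boundary. Also $|\nabla\beta|\to0$ uniformly as $t\to-\infty$. The maximum principle gives $|\nabla\beta|\le C\bar u^{-0.9}$ on $\{\xi\le1\}$.

Interpolating again, we get $|\nabla^2\beta|\le C\bar u^{-1.3}$ at $q(t)$. Hence $|\partial_t\bar\beta|\le C\bar u^{-1.3}$, which is integrable in $t$. So $\bar\beta$ is bounded, and $\bar D\le C\bar I\le C\bar u^{-1/2}$. Integrating $|\partial_t\bar v+1|\le C\bar D$ completes (I).

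*Case $\omega\to1$.* Here $|\bar\kappa|\ge c\bar D$, $\bar b=o(\bar D)$, and $\bar\kappa'/\bar\kappa\to0$. So $\bar\kappa$ has a fixed sign at early times, and $|\bar\kappa|=\bar u^{-o(1)}$. We exclude $\bar\kappa<0$ by a localized argument of Hamilton–Ivey type.

The sum $\mu+\nu$ is a concave function of $K$. So (5.2) gives
$$\Box(\mu+\nu)\ge\lambda(\mu+\nu)+\tfrac12(\mu+\nu)^2-C\rho^{-6},\qquad\Box S\ge\lambda S-C\rho^{-6}.$$
Put $w=-(\mu+\nu)/S=-\kappa/(1+\kappa)$. Where $w>0$,
$$\Box w\le2\langle\nabla\log S,\nabla w\rangle-\tfrac12Sw^2+C\rho^{-4}.$$
Since $\eta$ is small, at such points of the tube we have
$$\bar u\,\Box w\le\bar\rho\,|\nabla w|-\tfrac14w^2+C\bar u^{-1}. \tag{7.2}$$

Suppose $\bar\kappa<0$. Then $\bar w$ is positive and tends to $0$. So there are arbitrarily negative $s_0$ with $w_0:=\bar w(s_0)=\max_{s\le s_0}\bar w$. If $s_0$ is negative enough, then $\bar D\le Cw_0$ and $\bar u^{-1}\le w_0^3$ for all $s\le s_0$.

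Put $\sigma=s-s_0+16/w_0$, and consider the region
$$0<\sigma\le16/w_0,\qquad\xi\le\tfrac12\log(1/w_0).$$
It lies in the tubes, and $w\le Cw_0^{1/2}<1$ on it. Let
$$\Psi=8/\sigma+w_0^3(\Phi_6+C'\sigma).$$
We have $\bar u\,\partial_t\sigma\in[0.9,1.1]$ and $\Psi^2/4\ge16/\sigma^2$. By (7.1), $\Psi$ is a strict supersolution of (7.2) when $C'$ is large, independently of $s_0$. It is at least $1$ on the lateral boundary, and it tends to infinity as $\sigma\to0$. Hence $w\le\Psi$.

On the central worldline at $s=s_0$, this reads $w_0\le w_0/2+Cw_0^2$. That is false for small $w_0$. So $\bar\kappa>0$, and (II) holds. ∎

## 8. From the central worldline to the whole soliton

Call $x$ *$\epsilon$-good* if it is $\epsilon$-cylindrical and
$$\xi_x(t)=d(x(t),q(t))/\bar\rho(t)$$
stays bounded as $t\to-\infty$. In that case (5.6) and $\int_{-\infty}dt/\bar u=\infty$ give
$$\limsup_{t\to-\infty}\xi_x(t)\le3C_0+1. \tag{8.1}$$
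For every $\epsilon>0$, all sufficiently early points of the central worldline are $\epsilon$-good.

**Lemma 8.1.** *For each $A\ge1$ there is $\epsilon_A>0$ such that, if $x$ is $\epsilon_A$-good and $d_g(x,z)\le A\rho(x)$, then $z$ is $\epsilon_0$-good.*

*Proof.* By Lemmas 5.1 and 5.2, the point $x_1=x(t(z))$ is $C\epsilon_A$-good, and $d(x_1,z)\le4A\rho(x_1)$. Apply (5.6) backward in time along the worldline of $x_1$. It shows that $z(t)$ stays in the tube, with
$$d(x(t),z(t))\le\max\{4A,3C_0+1\}\,\rho(x(t))\qquad\text{for all }t\le t(z).$$
Thus $\xi_z$ stays bounded. By (5.5), $D(z(t))\le C(A)\epsilon_A^{1/2}$, which is at most $\epsilon_0$ if $\epsilon_A$ is small. ∎

The next lemma gives the linear bound at good points. It also recovers the precision lost in Lemma 8.1.

**Lemma 8.2.**

1. *There is $C$ such that every $\epsilon_0$-good point satisfies $u(x)\le C(1+r(x))$.*
2. *Given $c,\epsilon>0$, there is $u_*$ such that every $\epsilon_0$-good point with $u(x)\ge\max\{u_*,\,c(1+r(x))\}$ is $\epsilon$-good.*

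*Proof.* We choose a large constant $\Lambda>3C_0+10$, and then a sufficiently negative time $T$ depending on $\Lambda$. Constants written $C_1,c_1$ do not depend on these choices. We may assume $u(x)\ge10\bar u(T)$.

Let $t_1=t(x)$, so that $|t_1|\le C+r(x)$. By (8.1), there is a largest $t_0\le\min\{t_1,T\}$ such that $\xi_x\le\Lambda$ on $(-\infty,t_0]$. Put $u_0=\bar u(t_0)$ and $D_0=\bar D(t_0)$. Then
$$u(x)\le u(x(t_0))\le2u_0 .$$
Hence $t_0<T$, and $t_0\to-\infty$ as $u(x)\to\infty$. We claim that
$$u(x)+D_0u_0\le C(1+r(x)). \tag{8.2}$$

If $t_0=t_1$, this follows from $u_0\le C|t_1|$. So suppose $t_0<t_1$. Then $\xi_x(t_0)=\Lambda$. Proposition 6.1(a) at $x(t_0)$ and Proposition 6.1(c) at $q(t_0)$ give
$$D(x(t_0))\le C_1\Lambda D_0. \tag{8.3}$$

*Alternative (II).* Proposition 6.1(c) gives
$$v(x(t_0))\le\bar v(t_0)-c_1\Lambda^2D_0u_0 .$$
Apply (6.5) to both worldlines and use (8.3). For $t_0\le t\le\min\{t_1,T\}$ we get
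$$\bar v(t)-v(x(t))\ge(c_1\Lambda^2-C_1\Lambda)D_0u_0\ge D_0u_0,$$
provided $\Lambda$ is large. If $t_1\ge T$, this gives $u(x)\le u(x(T))\le4\bar u(T)$, which we have excluded. So we may take $t=t_1$. Then
$$v(x)+D_0u_0\le\bar v(t_1)\le C|t_1|,$$
which proves (8.2).

*Alternative (I).* Here $D_0u_0\le C\sqrt{u_0}$. Proposition 6.1(c), (6.5), (8.3) and (I) give
$$|v(x)+t_1|\le|\bar v(t_0)+t_0|+CD_0u_0\le C\sqrt{u_0}.$$
It remains to show $\sqrt{u_0}\le C(1+r(x))$.

Fix an $\epsilon_0$-good point $p_*$ on the central worldline. By (5.4), both $u(\phi_\sigma x)$ and $u(\phi_\sigma p_*)$ are at least $\sigma/3$ for $\sigma\ge0$. Lemma 4.1 and distance distortion in the four-dimensional flow give
$$\tfrac{d}{d\sigma}\,d_g(\phi_\sigma x,\phi_\sigma p_*)\le C_1\sigma^{-1/2}.$$
We have $x(t_0)=\phi_\sigma x$ for some $\sigma\le6u_0$. Therefore
$$\ell:=d_g(x(t_0),\phi_\sigma p_*)\le d_g(x,p_*)+C_1\sqrt{u_0}.$$
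Since $f$ is $1$-Lipschitz, $\phi_\sigma p_*=q(t')$ with $|t'-t_0|\le\ell$. Since $|\partial_t|_g\le2$, it follows that $d_g(x(t_0),q(t_0))\le3\ell$.

On the other hand, $\xi_x(t_0)=\Lambda$ and Lemma 5.2 give $d_g(x(t_0),q(t_0))\ge\Lambda\sqrt{u_0}/4$. For large $\Lambda$ we conclude that $\sqrt{u_0}\le d_g(x,p_*)$. This proves (8.2), and with it part 1.

For part 2, (5.5) gives $D(x(t))\le C\bar D(t)^{1/2}$ for $t\le t_0$. For $t_0<t\le t_1$, (6.5), (8.3) and (8.2) give
$$D(x(t))\le CD_0^{1/4}\Big(\frac{D_0u_0}{u(x)}\Big)^{3/4}\le Cc^{-3/4}D_0^{1/4}.$$
Both bounds tend to zero uniformly as $u(x)\to\infty$, because then $t_0\to-\infty$. ∎

**End of the proof of Theorem A.** We must show $u\le C(1+r)$ on $M$. It suffices to consider points $x$ with $u(x)\ge1+r(x)$ and with $u(x)$ larger than a fixed constant. By Lemma 8.2(1), it is enough to show that such a point is $\epsilon_0$-good.

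For integers $j\ge0$, let $m_j^x=(\phi_j)_*\nu_{x,0;-j}$, where $\nu$ refers to the four-dimensional flow $g_t$. These are the transition measures of the operator $\mathcal L=\Delta_g+\nabla^g_{\nabla f}$ on $(M,g)$. Let $d_W$ be the $1$-Wasserstein distance of $d_g$.

By (H2), $d_W(m^x_j,m^o_j)\le r(x)$. Laplace comparison and $|\nabla f|\le1$ give $\mathcal L\sqrt{1+d_g(y,\cdot)^2}\le C$, uniformly in $y$. Hence $\int d_g(y,\cdot)\,dm_1^y\le C$, and the semigroup property gives
$$d_W(m^x_j,m^x_{j+1})\le C .$$
By (H3),
$$\int R\,dm^x_j\le\big(u(x)+j/2\big)^{-1}.$$

Put $x_0=x$. For $j\ge1$, consider two sets: the set where $R$ is at most three times its $m_j^x$-mean, and the closed ball of radius $\sqrt{3H_4j}$ about the $\phi_j$-image of an $H_4$-center of $(x,0)$ at time $-j$. Each has $m^x_j$-measure at least $2/3$. Choose $x_j$ in their intersection. Then
$$u(x_j)\ge\tfrac13\big(u(x)+j/2\big),\qquad\int d_g(x_j,\cdot)\,dm_j^x\le C\sqrt j .$$
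It follows that $d_g(x_j,x_{j+1})\le C\sqrt{j+1}$ and $r(x_j)\le r(x)+Cj$. Since $u(x)\ge1+r(x)$, there are $A$ and $c$, independent of $x$ and $j$, with
$$d_g(x_j,x_{j+1})\le A\rho(x_{j+1}),\qquad u(x_j)\ge\max\{u(x)/3,\ c(1+r(x_j))\}. \tag{8.4}$$

After enlarging $A$, Lemma 4.2 gives for all sufficiently large $j$
$$d_g(x_j,\phi_jp)\le r(x)+C\sqrt j\le A\rho(\phi_jp).$$
For large $j$ the point $\phi_jp$ is $\epsilon_A$-good. By Lemma 8.1, $x_j$ is then $\epsilon_0$-good.

Let $u_*$ be given by Lemma 8.2(2) for $c$ and $\epsilon_A$, and assume $u(x)\ge3u_*$. Suppose $x_{j+1}$ is $\epsilon_0$-good. By (8.4) and Lemma 8.2(2), it is $\epsilon_A$-good. By (8.4) and Lemma 8.1, $x_j$ is $\epsilon_0$-good. Downward induction shows that $x=x_0$ is $\epsilon_0$-good.

Hence $1/R\le C(1+r)$ on $M$, and Theorem A is proved. ∎
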